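# Asymptotic stability of supersonic solitary waves to the Benjamin equation in the physical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the physical case $\gamma<0$, the Benjamin equation has sign-changing solitary waves of every speed $c>\gamma^2/4$. Their asymptotic stability was known only near the KdV limit $c/\gamma^2\to\infty$. We treat the whole range $c>\gamma^2/3$, in which the wave outruns every linear wave packet. Outside a discrete set of speeds, we prove a nonlinear Liouville property, we show that every $H^1$ solution staying near the wave converges to a solitary wave, and we deduce that minimizers of the energy at fixed mass are asymptotically stable. The main difficulty is to exclude embedded eigenvalues for a profile that is not explicit, not positive and only algebraically decaying.

## 1. Introduction

We study the Benjamin equation
$$\partial_tu+\partial_x^3u+\gamma\mathcal H\partial_x^2u+u\partial_xu=0,\tag{1.1}$$
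where the Hilbert transform is normalized by $\mathcal H\partial_x=-D$ and $D$ has symbol $|\xi|$. Benjamin [5, 6] obtained it, with $\gamma<0$, for long waves on an interface with strong surface tension. We keep this sign throughout. For $\gamma=0$ one recovers the KdV equation.

Solitary waves exist for all $c>\gamma^2/4$ and decay like $x^{-2}$ [8]. Their orbital stability for large $c/\gamma^2$ is proved in [3, 1]. Stable sets of energy minimizers are constructed in [4], and spectrally stable waves of every mass in [13]. See [17] for a survey. To our knowledge, the only asymptotic stability theorem for $\gamma<0$ is that of Abdallah, Darwich and Molinet [2]. It covers $c>K\gamma^2$, where the non-explicit constant $K$ comes from a compactness argument in the KdV limit, as in [16].

Our goal is to leave this perturbative regime. Equation (1.1) is globally well-posed in $H^s(\mathbb R)$ for $s\ge0$ [19], and it conserves
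$$E(u)=\int\Big(\frac12u_x^2+\frac\gamma2(D^{1/2}u)^2-\frac16u^3\Big),\qquad M(u)=\frac12\int u^2 .$$
The profile of a solitary wave $Q(x-ct)$ solves
$$-Q''+\gamma DQ+cQ=\tfrac12Q^2.\tag{1.2}$$
For $c>\gamma^2/4$ we denote by $Q_c$ the unique nonzero real solution in $H^1$ with $\widehat Q\ge0$ (Proposition 4.1). It is the ground state considered in [1, 2]. Up to translation, every minimizer of $E$ at fixed mass is one of the $Q_c$.

**Remark 1.1.** Linear waves have group velocity $2|\gamma||\xi|-3\xi^2$, whose maximum is $\gamma^2/3$. We call speeds $c>\gamma^2/3$ *supersonic*. Below this value small wave packets can run ahead of the solitary wave. It is therefore the natural limit for convergence on a half-line containing the wave, in the sense of Martel and Merle [23].

The first theorem is a local decay estimate, together with the Liouville property that it implies.

**Theorem 1.2 (Local decay and nonlinear Liouville property).** *There is a set $\mathcal E\subset(1/3,\infty)$, with $\mathcal E\cap[a,\infty)$ finite for every $a>1/3$, such that the following holds. Let $\gamma<0$, $c_0>\gamma^2/3$ and $c_0/\gamma^2\notin\mathcal E$. There exist $\delta_0,C>0$ such that, if a solution $u\in C(\mathbb R;H^1)$ of (1.1) satisfies*
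$$\|u(t)-Q_{c_0}(\cdot-x_0(t))\|_{H^1}\le\delta\le\delta_0\quad\text{for all }t\ge0\tag{1.3}$$
*for some function $x_0$, then there are $C^1$ functions $c,\rho$ for which $\eta(t)=u(t,\cdot+\rho(t))-Q_{c(t)}$ satisfies*
$$\sup_{t\ge0}\big(\|\eta(t)\|_{H^1}+|c(t)-c_0|\big)\le C\delta,\qquad\int_0^\infty\!\!\int_{\mathbb R}\frac{\eta^2+\eta_x^2}{1+x^2}\,dx\,dt\le C\delta^2.\tag{1.4}$$
*If (1.3) holds for all $t\in\mathbb R$ and*
$$\lim_{R\to\infty}\ \sup_{t\in\mathbb R}\int_{|x-x_0(t)|>R}u^2\,dx=0,\tag{1.5}$$
*then $u(t,x)=Q_c(x-ct-y)$ for some constants $c$ and $y$.*

From it we obtain the main result.

**Theorem 1.3 (Asymptotic stability).** *Let $\gamma$ and $c_0$ be as in Theorem 1.2, and let $\beta>\gamma^2/3$.*

*(i) If (1.3) holds with $\delta$ small enough, depending on $\gamma,c_0,\beta$, there is $c_+$ with $|c_+-c_0|\le C\delta$ such that, as $t\to+\infty$,*
$$\dot\rho(t)\to c_+,\qquad u(t,\cdot+\rho(t))\rightharpoonup Q_{c_+}\ \text{in }H^1,\qquad\|u(t)-Q_{c_+}(\cdot-\rho(t))\|_{H^1(x>\beta t)}\to0 .$$

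*(ii) Suppose that $Q_{c_0}$ minimizes $E$ at its mass, or more generally that $\frac d{dc}M(Q_c)>0$ at $c_0$. Then $Q_{c_0}$ is orbitally stable, and (i) applies to every solution with $\|u(0)-Q_{c_0}\|_{H^1}$ small enough.*

**Corollary 1.4.** *Let $\gamma<0$. For all but finitely many $\mu\ge5|\gamma|^3$, every minimizer of $E$ on $\{M=\mu\}$ is asymptotically stable in the sense of Theorem 1.3.*

Three questions remain open. We do not show that $\mathcal E$ is empty. We do not show that $M(Q_c)$ is increasing along the whole branch, which is why part (ii) has a hypothesis. We prove no dynamical result for $\gamma^2/4<c\le\gamma^2/3$.

The proof starts with weighted mass and energy inequalities that hold down to the sonic speed (Sections 2 and 3). They use the arctangent weight of Kenig and Martel [15]. Since $\gamma<0$, we need a two-sided commutator estimate.

Next comes the spectral analysis. Martel's virial argument for gKdV [22] divides by the profile, so it is not available for a wave that changes sign. We first construct an analytic nondegenerate branch. This combines Fourier rearrangement [18], reflection positivity of $D$ (compare [21], and the comparison of even and odd eigenfunctions in [10]), and continuation as in [11]. We then show that the embedded eigenvalues form a real-analytic set which can escape neither to zero nor to infinity. A version of Rellich's orthogonality argument [14] prevents a curve in this set from turning back. Such a curve would thus reach the KdV equation, which has no nonzero embedded eigenvalue. The idea of excluding eigenvalues outside a discrete set of parameters by analyticity is due to Pego and Weinstein [25] for gKdV and was used for BBM in [24]. Those works rely on explicit, exponentially decaying profiles and on Evans functions.

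Finally, we close the weighted mass inequality by a linear estimate applied at each time frequency. This follows the idea of the virial–Kato method of Cuccagna, Maeda and their coauthors (see [9] and its references). Here a compactness lemma replaces the smoothing estimates in exponentially weighted spaces.

## 2. $L^2$-almost monotonicity for a forced equation

Set $b=-\gamma$ and $m(D)=-\partial_x^2-bD$, so that (1.1) reads $\partial_tu=\partial_x(m(D)u-\frac12u^2)$. We write $(f,g)=\int f\bar g$ and $\langle x\rangle=(1+x^2)^{1/2}$. The Fourier transform is normalized by $\widehat{fg}=\hat f*\hat g$. For $A\ge1$ let
$$\varphi_A(x)=A\arctan\frac xA,\qquad\psi_A=\varphi_A'=\frac1{1+x^2/A^2},$$
$$|f|_A^2=\int\psi_A|f|^2,\qquad\|f\|_A^2=|f|_A^2+|f'|_A^2 .$$
In particular $|\cdot|_1$ and $\|\cdot\|_1$ are local norms with weight $\langle x\rangle^{-2}$. The next lemma is proved in the appendix.

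**Lemma 2.1.** *There is an absolute constant $C$ such that*
$$[D\partial_x,\varphi_A]=\sqrt{\psi_A}\,(2D+T_A)\sqrt{\psi_A}\quad\text{with}\quad\|T_A\|_{L^2\to L^2}\le C/A,\tag{2.1}$$
$$|Df|_A\le C\|f\|_A.\tag{2.2}$$

In this section and the next, $z$ is a real solution, of class $C^1$ in time with values in $H^4$, of
$$\partial_tz=\partial_x\big(m(D)z-\tfrac12z^2\big)+f.\tag{2.3}$$

**Proposition 2.2.** *Let $v>b^2/3$. There exist $\kappa,\delta_*\in(0,1]$ and $A_0\ge1$, depending only on $b$ and $v$, with the following property. Let $A\ge A_0$, $\|z\|_{L^\infty}\le\delta_*$ and $\phi(t,x)=\varphi_A(x-y(t))+a$, where $\dot y\ge v$ and $a$ is a constant. Then*
$$\frac d{dt}\,\frac12\int\phi z^2\le-\kappa\|z(t,\cdot+y(t))\|_A^2+(\phi z,f).\tag{2.4}$$

*Proof.* Put $\psi=\phi_x$ and $g=\sqrt\psi\,z$. Since $D\partial_x$ is skew-adjoint, $-2(\phi z,Dz_x)=([D\partial_x,\phi]z,z)$. By (2.1) and integration by parts, the derivative in (2.4) equals
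$$-\frac32\int\psi z_x^2+\frac12\int\psi_{xx}z^2+b(Dg,g)+\frac b2(T_Ag,g)-\frac{\dot y}2\int g^2+\frac13\int zg^2+(\phi z,f).$$
We have $|\psi_{xx}|\le CA^{-2}\psi$ and $\|g_x-\sqrt\psi z_x\|_{L^2}\le A^{-1}\|g\|_{L^2}$. The derivative is therefore at most
$$-\frac12\big((3D^2-2bD+v)g,g\big)+C(A^{-1}+\delta_*)\|g\|_{H^1}^2+(\phi z,f).$$
As $v>b^2/3$, the symbol $3\xi^2-2b|\xi|+v$ is bounded below by a positive multiple of $1+\xi^2$. This gives (2.4) for $A_0$ large and $\delta_*$ small. ∎

## 3. Almost monotonicity for an energy

Fix $v>b^2/3$, take $A=A_0$ and $\dot y=v$, and let $\phi=\varphi_A(x-y(t))+\pi A/2$, which is positive. Define
$$I=\frac12\int\phi z^2,\qquad J=\frac12(\phi z,m(D)z)-\frac16\int\phi z^3 .$$

**Proposition 3.1.** *Let $\|z\|_{L^\infty}\le\delta_*$. Given a function $\rho(t)$, set $\ell(t)=\|z(t,\cdot+\rho(t))\|_1$. Assume that $f=-\partial_x(Vz)+F$, with*
$$|V|+|V_x|+|V_{xx}|\le C_0\langle x-\rho\rangle^{-2},\qquad|F|+|F_x|\le C_0\,\ell\,\langle x-\rho\rangle^{-2}.$$
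*Then there are $N,C>0$, depending only on $b,v,C_0$, such that*
$$\frac{dI}{dt}\le C\ell^2,\qquad\frac d{dt}(NI+J)\le C\ell^2.\tag{3.1}$$

*Proof.* Write $\psi=\phi_x$ and $n(t)=\|z(t,\cdot+y(t))\|_A$. The assumptions give $\|\langle x-\rho\rangle f\|_{L^2}\le C\ell$. Since $\phi$ is bounded, (2.4) yields
$$\frac{dI}{dt}\le-\kappa n^2+C\ell^2.\tag{3.2}$$
Let $r=m(D)z-\frac12z^2$ and $w=\phi r+\frac12[m(D),\phi]z$. Then
$$\frac{dJ}{dt}=(w,r_x)+(w,f)-v\Big(\frac12(\psi z,m(D)z)-\frac16\int\psi z^3\Big).$$
The last term is $O(n^2)$, by one integration by parts and (2.2).

For the first term we compute
$$\partial_x[m(D),\phi]z=-2\psi z_{xx}-3\psi_xz_x-\psi_{xx}z-b[D\partial_x,\phi]z+b\psi Dz .$$
Substitute $-z_{xx}=r+bDz+\frac12z^2$. By Lemma 2.1, the right side equals $2\psi r+\sqrt\psi\,h$ with $\|h\|_{L^2}\le Cn$. Hence
$$(w,r_x)=-\frac32\int\psi r^2-\frac12(h,\sqrt\psi\,r)\le Cn^2 .$$

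For the second term, write $w=-\phi z_{xx}+w_1$, where
$$w_1=-\psi z_x-\tfrac12\psi_xz-\tfrac b2\big(\phi Dz+D(\phi z)\big)-\tfrac12\phi z^2 .$$
Estimate (2.2) with $A=1$ gives $\|\langle x-\rho\rangle^{-1}w_1\|_{L^2}\le C\ell$, so $|(w_1,f)|\le C\ell^2$. Moreover
$$-(\phi z_{xx},f)=-\frac12\int(\phi V)_xz_x^2+\int z_x\,\partial_x\big(\phi(F-V_xz)\big)=O(\ell^2).$$
Thus $dJ/dt\le Cn^2+C\ell^2$. Adding a large multiple of (3.2) proves (3.1). ∎

## 4. The nonlinear Liouville theorem

### 4.1. The branch of solitary waves

For $b\ge0$ and $c>b^2/4$, the symbol $\omega(\xi)=\xi^2-b|\xi|+c$ is comparable to $1+\xi^2$. By a *positive definite wave* we mean a nonzero real $Q\in H^1$ such that $q=\widehat Q\ge0$ and
$$\omega(D)Q=\tfrac12Q^2,\qquad\text{that is,}\qquad\omega q=\tfrac12\,q*q.\tag{4.1}$$
Such a wave is even, belongs to $H^\infty$, and satisfies $\|Q\|_{L^\infty}=Q(0)$. We attach to it the self-adjoint operator $L=\omega(D)-Q$. Let $X$ be the space of $C^2$ functions with $\sup\langle x\rangle^2(|f|+|f'|+|f''|)<\infty$.

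**Proposition 4.1.** *For each $b\ge0$ and $c>b^2/4$ there is exactly one positive definite wave $Q$. The map $(b,c)\mapsto Q\in X$ is real-analytic. The operator $L$ has exactly one negative eigenvalue, which is simple, and $\ker L=\operatorname{span}Q'$. Every minimizer of $E$ at fixed mass is a translate of one of these waves.*

*Proof.* **Step 1. Positivity and decay.** Let $Q$ be a positive definite wave. The open set $\{q*q>0\}$ contains $0$. By (4.1), $q>0$ on it, so it is stable under addition. Hence $q>0$ everywhere.

Write $\omega(D)^{-1}=K*$. Since $1/\omega\in L^1$ and $(1/\omega)''$ is a finite measure, $K$ belongs to the convolution algebra $X_0$ of continuous functions with $\sup\langle x\rangle^2|f|<\infty$. The same formulas show that $K\in X_0$ depends analytically on $(b,c)$.

Suppose that a bounded function $v$ solves $v=K*(Vv)+g$, where $g\in X_0$ and $V$ is continuous and tends to zero at infinity. Then $v\in X_0$. Indeed, split $V=V_1+V_2$ with $V_1$ compactly supported and $\|V_2\|_{L^\infty}$ small. The Neumann series of $I-K*(V_2\,\cdot)$ converges both in $L^\infty$ and in $X_0$. Applying this to $Q$, $Q'$ and $Q''$ in turn gives $Q\in X$.

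**Step 2. The spectrum of $L$.** Let $v\in H^1$ be real and odd, and write $\hat v=iq\theta$ with $\theta$ real and odd. Use (4.1) and symmetrize over the plane $\xi_1+\xi_2+\xi_3=0$. This gives
$$(Lv,v)=\frac\pi3\iint q(\xi_1)q(\xi_2)q(\xi_3)\big(\theta(\xi_1)+\theta(\xi_2)+\theta(\xi_3)\big)^2d\xi_1d\xi_2 .$$
So $L\ge0$ on odd functions. Equality forces $\theta$ to be additive almost everywhere, hence linear, and then $v$ is a multiple of $Q'$.

Now let $v\in H^1$ be real and even with $v(0)=0$. Then $\tilde v=\operatorname{sgn}(x)v$ is odd and lies in $H^1$. Only $D$ couples the two half-lines, and its kernel off the diagonal is $-1/(\pi(x-y)^2)$. Therefore
$$(Lv,v)-(L\tilde v,\tilde v)=\frac{4b}\pi\int_0^\infty\!\!\int_0^\infty\frac{v(x)v(y)}{(x+y)^2}\,dx\,dy=\frac{4b}\pi\int_0^\infty s\Big(\int_0^\infty e^{-sx}v(x)\,dx\Big)^2ds .$$
Consequently
$$(Lv,v)\ge0\quad\text{for all even }v\text{ with }v(0)=0.\tag{4.2}$$
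If $b>0$ and $v\ne0$, the inequality is strict by injectivity of the Laplace transform. In that case there is no two-dimensional space of even functions on which $L\le0$. Since $(LQ,Q)=-(\omega(D)Q,Q)<0$, the spectral assertions follow. If $b=0$, then $Q=3c\operatorname{sech}^2(\sqrt c\,x/2)$ and they are classical.

**Step 3. Local branches.** The derivative at $Q$ of $v\mapsto v-\frac12K*v^2$ is $I-K*(Q\,\cdot)$. On even $H^1$ functions it is an injective compact perturbation of the identity, hence invertible. By Step 1 it is also invertible on even functions of $X$. The implicit function theorem gives a branch of even solutions through $Q$, analytic in $X$ and locally unique in $H^1$.

These solutions remain positive definite. Their Fourier transforms $q$ are real, and (4.1) gives
$$\omega q_-\le q_+*q_-\le\|q\|_{L^1}\|q_-\|_{L^\infty}.$$
Choose $R$ so that $\omega>2\|q\|_{L^1}$ for $|\xi|>R$ and all nearby parameters. By continuity $q>0$ on $[-R,R]$ for parameters close enough. Hence $\|q_-\|_{L^\infty}\le\frac12\|q_-\|_{L^\infty}$, and $q_-=0$.

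**Step 4. Continuation.** The scaling $Q\mapsto\lambda^2Q(\lambda\,\cdot)$ sends $(b,c)$ to $(\lambda b,\lambda^2c)$, so we may take $c=1$ and $b\in[0,2)$. Along a branch, $d(b)=(E+M)(Q)=\frac16(\omega(D)Q,Q)$ satisfies $d'(b)=-\frac12(DQ,Q)$. Thus $|d'|\le Cd$ as long as $b$ stays away from $2$.

Let $Q_n$ be points of the branch with $b_n\to b_*\in[0,2)$. They are bounded in $H^1$. The identity $\int Q_n^3=2(\omega_n(D)Q_n,Q_n)$ gives $Q_n(0)\ge2\min\omega_n$. A subsequence therefore converges weakly, and locally uniformly, to a positive definite wave $Q_*$. The difference $r_n=Q_n-Q_*$ solves
$$\omega_n(D)r_n=\tfrac12r_n^2+Q_*r_n+(b_n-b_*)DQ_* .$$
Hence $(\omega_n(D)r_n,r_n)=\frac12\int r_n^3+o(1)$, and
$$(L_nr_n,r_n)=-(\omega_n(D)r_n,r_n)+o(1).$$
Since $r_n(0)\to0$, applying (4.2) to $r_n-r_n(0)Q_*/Q_*(0)$ shows that the left side is at least $-o(1)$. So $r_n\to0$ in $H^1$, and the branch extends through $b_*$ by Step 3.

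Every branch thus extends to $[0,2)$. At $b=0$ there is exactly one wave, so there is exactly one branch.

**Step 5. Minimizers.** Let $u$ minimize $E$ at fixed mass, and let $u^\sharp$ have Fourier transform $q=|\hat u|$. The quadratic terms of $E$ and $M$ are unchanged, and $\int(u^\sharp)^3\ge\int u^3$. So $u^\sharp$ is a minimizer and solves (4.1) for some real $c$. As in Step 1, $q*q>0$ everywhere. Since $0\le q\in L^2$, this forces $c>b^2/4$, and $u^\sharp=Q$.

The equality $\int u^3=\int Q^3$ implies that $\hat u/q$ is multiplicative almost everywhere, hence of the form $e^{-iy\xi}$. So $u$ is a translate of $Q$. The same argument applies to the minimizers of $(\omega(D)u,u)$ at fixed $\int u^3$, which after multiplication by a constant are the ground states of [1, 2]. ∎

Set $\Lambda=\partial_cQ$ and $\sigma=(\Lambda,Q)=\frac d{dc}M(Q_c)$. Differentiating (4.1) gives
$$LQ'=0,\qquad LQ''=(Q')^2,\qquad L\Lambda=-Q .$$
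Integrating (4.1) gives $c\int Q=M(Q)$. Differentiating this in $c$, we obtain
$$\sigma-c\int\Lambda=\int Q>0.\tag{4.3}$$

### 4.2. Absence of embedded eigenvalues

Eigenvalues of $\partial_xL$ are understood with complex eigenfunctions in $L^2$. These belong to $H^\infty$.

**Proposition 4.2.** *Let $c=1$ and $b_1<\sqrt3$. There are only finitely many $b\in[0,b_1]$ for which $\sigma=0$ or $\partial_xL$ has an eigenvalue in $i\mathbb R\setminus\{0\}$.*

We define $\mathcal E$ as the set of numbers $b^{-2}$, where $b\in(0,\sqrt3)$ is one of these exceptional values. By scaling, if $c>\gamma^2/3$ and $c/\gamma^2\notin\mathcal E$, then
$$\sigma\ne0,\qquad\text{and }\partial_xL\text{ has no eigenvalue in }i\mathbb R\setminus\{0\}.\tag{4.4}$$

Let $\Phi(\xi)=\xi\omega(\xi)$. For $b^2<3c$, its derivative $3\xi^2-2b|\xi|+c$ is comparable to $1+\xi^2$. So $\Phi$ is an odd increasing bijection of $\mathbb R$, and locally uniformly in the parameters
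$$|\Phi(\xi)-\Phi(k)|\ge C^{-1}|\xi-k|(1+\xi^2+k^2).\tag{4.5}$$
By complex conjugation it suffices to study, for $c=1$, the set
$$Z=\{(b,k)\in[0,\sqrt3)\times(0,\infty):\ i\Phi(k)\text{ is an eigenvalue of }\partial_xL\}.$$

**Lemma 4.3.** *For each $b_1<\sqrt3$, the set $Z\cap\{b\le b_1\}$ is a compact subset of $(0,b_1]\times(0,\infty)$.*

*Proof.* Let $k>0$ and $\lambda=\Phi(k)$. Suppose that $f\in L^2$ solves $(\partial_xL-i\lambda)f=\alpha Q'$ for some $\alpha\in\mathbb C$. Then
$$(\Phi(\xi)-\Phi(k))\hat f(\xi)=\xi F(\xi),\qquad F=\widehat{Qf}+\alpha q .$$
The function $q=\widehat{Q^2}/(2\omega)$ is Lipschitz. So $F$ is Lipschitz, with constant at most $C(\|xQf\|_{L^1}+|\alpha|)$. Since $\hat f\in L^2$ and $k\neq0$, we must have $F(k)=0$. By (4.5), uniformly for $b\le b_1$,
$$|\hat f(\xi)|\le\frac{C|\xi|}{1+\xi^2+k^2}\big(\|xQf\|_{L^1}+|\alpha|\big).\tag{4.6}$$
Take $\alpha=0$ and use $xQ\in L^2$. We get $\|f\|_{L^2}\le C(1+k^2)^{-1/4}\|f\|_{L^2}$. Hence $k$ is bounded on $Z\cap\{b\le b_1\}$.

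Now let $(b_n,k_n)\in Z$ converge to $(b,k)\in[0,b_1]\times[0,\infty)$, with eigenfunctions $u_n$. Pairing the eigenvalue equation with $Q_n$ gives $(u_n,Q_n)=0$. Subtract from $u_n$ its component along $Q_n'$ and normalize. This produces $f_n$ with
$$\|f_n\|_{L^2}=1,\qquad f_n\perp Q_n,\ Q_n',\qquad(\partial_xL_n-i\lambda_n)f_n=\alpha_nQ_n' .$$
Pairing with $Q_n'$ shows that $\alpha_n$ is bounded. By (4.6), $f_n$ is bounded in $H^{1/4}$. Along a subsequence $\alpha_n\to\alpha$, and $f_n\to f$ weakly in $L^2$ and strongly in $L^2_{\rm loc}$. Thus $xQ_nf_n\to xQf$ in $L^1$. In the limit,
$$(\partial_xL-i\Phi(k))f=\alpha Q',\qquad f\perp Q,\ Q',\qquad|\hat f(\xi)|\le C|\xi| ,$$
and (4.6) gives $1\le C(\|xQf\|_{L^1}+|\alpha|)$. If $f$ were zero, then $\alpha$ would be zero too. So $f\ne0$.

Suppose that $k=0$. Then $Lf=\alpha Q$, so $f=-\alpha\Lambda$ with $\alpha\ne0$. The condition $f\perp Q$ gives $\sigma=0$, and the bound on $\hat f$ gives $\int\Lambda=0$. This contradicts (4.3). Hence $k>0$, and $f+\alpha Q'/(i\Phi(k))$ is a nonzero eigenfunction. So $(b,k)\in Z$.

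It remains to see that $Z$ has no point with $b=0$. This is known [25, 22], and can be checked directly. For $b=0$ the eigenvalue equation is a third order ODE, with the solutions
$$\partial_x\big(e^{\nu x}(\nu-\tanh(x/2))^2\big),\qquad\nu\in\Big\{ik,\ -\tfrac{ik}2\pm\sqrt{1+\tfrac34k^2}\Big\}.$$
Each is asymptotic to a nonzero multiple of $e^{\nu x}$ at both ends. The three real parts are distinct, so no nontrivial combination lies in $L^2$. ∎

**Lemma 4.4.** *Near each of its points, $Z$ is the zero set of a real-analytic function. Along any analytic arc $s\mapsto(b(s),k(s))$ in $Z$, one can choose for small $s$ nonzero eigenfunctions $u(s)$ that depend continuously on $s$ in $H^1$.*

*Proof.* We use the scaling to freeze the resonant frequency. Replacing $u$ by $u(\cdot/k)$ turns the problem into the one with parameters $p=(b/k,1/k^2)$ in place of $(b,1)$, and with eigenvalue $i\Phi_p(1)$. Write
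$$\Phi_p(\xi)-\Phi_p(1)=(\xi-1)P_p(\xi).$$
The function $P_p$ is affine in $p$ and comparable to $1+\xi^2$. Let
$$Y=\{f:\langle x\rangle f\in L^2\},\qquad Y_0=\{f\in Y:\hat f(1)=0\},\qquad\widehat{G_pf}(\xi)=\frac\xi{P_p(\xi)}\,\frac{\hat f(\xi)}{\xi-1}.$$
By Hardy's inequality, $G_p$ is bounded from $Y_0$ to $H^1$, and it depends analytically on $p$. Multiplication by $Q_p$ is compact from $H^1$ to $Y$, and analytic in $p$ by Proposition 4.1. Therefore
$$S_p=I-Q_pG_p:\ Y_0\to Y$$
is an analytic family of Fredholm operators. As in the proof of (4.6), an eigenfunction $u$ satisfies $Q_pu\in Y_0$ and $u=G_p(Q_pu)$. Conversely, if $S_pf=0$ then $u=G_pf$ solves the eigenvalue equation and $Q_pu=f$. So $G_p$ maps $\ker S_p$ bijectively onto the eigenspace.

Lyapunov–Schmidt reduction near a point $p_0$ gives an analytic rectangular matrix $B(p)$ and an analytic family of injective linear maps $\Pi(p)$, with $\ker S_p=\Pi(p)\ker B(p)$. Locally, $Z$ is the zero set of $\det(B^*B)$.

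Along an analytic arc in $Z$, all maximal minors of $B$ vanish identically. So $B(p(s))$ has a nonzero null vector whose entries are meromorphic germs in $s$. After multiplication by a suitable power of $s$, this vector is analytic and nonzero at $s=0$. Applying $G_{p(s)}\Pi(p(s))$ and undoing the dilation gives $u(s)$. ∎

**Lemma 4.5.** *Eigenfunctions $u_1,u_2$ of $\partial_xL$ with distinct imaginary eigenvalues satisfy $(Lu_1,u_2)=0$. An eigenfunction $u$ with a nonzero imaginary eigenvalue satisfies $(Lu,u)>0$.*

*Proof.* The first assertion follows from
$$i\lambda_1(Lu_1,u_2)=(\partial_xLu_1,Lu_2)=-(Lu_1,\partial_xLu_2)=i\lambda_2(Lu_1,u_2).$$
The functions $u$, $\bar u$ and $Q'$ have distinct eigenvalues. They are thus linearly independent and mutually orthogonal for the form $L$. If $(Lu,u)\le0$, then $L\le0$ on their three-dimensional span. By the min-max principle this contradicts Proposition 4.1. ∎

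*Proof of Proposition 4.2.* The function $\sigma$ is analytic on $[0,2)$ and equals $18$ at $b=0$. So it has finitely many zeros in $[0,b_1]$. By Lemma 4.3, it remains to show that every point of $Z$ is isolated.

Suppose not. By Lemma 4.3, there is a non-isolated point $(b_0,k_0)$ with $b_0$ minimal, and $b_0>0$. The curve selection lemma [20] states that the zero set of a real-analytic function contains a nonconstant analytic arc issuing from each of its non-isolated points. Let $s\mapsto(b(s),k(s))$, $s\ge0$, be such an arc. By analyticity it stays in $Z$ for small $s$ of both signs. None of its points is isolated in $Z$, so $b(s)\ge b_0$.

We claim that the arc can be chosen so that there are $s_j,s_j'\to0$ with
$$b(s_j)=b(s_j'),\qquad k(s_j)\ne k(s_j').\tag{4.7}$$
This is clear if $b(s)$ is constant. Otherwise, reparametrize so that $b(s)=b_0+s^n$, and choose among such arcs one with $n$ minimal. Since $b(s)\ge b_0$, the integer $n$ is even. If $k$ were an even function, then $\tau\mapsto(b_0+\tau^{n/2},k(\sqrt\tau))$ would be an analytic arc in $Z$ with a smaller exponent. So $k(s)\ne k(-s)$ for small $s\ne0$, and (4.7) holds with $s_j'=-s_j$.

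Let $u(s)$ be given by Lemma 4.4. By (4.7), $u(s_j)$ and $u(s_j')$ are eigenfunctions of the same operator with distinct eigenvalues. They are therefore orthogonal for the corresponding form $L$. Letting $j\to\infty$ gives $(Lu(0),u(0))=0$, which contradicts Lemma 4.5. ∎

### 4.3. Modulation around the solitary wave

From now on $\gamma$ and $c_0$ are fixed as in Theorem 1.2, so (4.4) holds at $c_0$. A subscript $c$ indicates the speed.

**Lemma 4.6.** *If (1.3) holds on a time interval and $\delta$ is small, there are $C^1$ functions $c,\rho$ such that $\eta(t)=u(t,\cdot+\rho(t))-Q_{c(t)}$ satisfies*
$$(\eta,Q_c)=(\eta,Q_c')=0,\qquad\|\eta\|_{H^1}+|c-c_0|+|\rho-x_0|\le C\delta,\tag{4.8}$$
$$|\dot c|\le C|\eta|_1^2,\qquad|\dot\rho-c|\le C|\eta|_1.\tag{4.9}$$

*Proof.* At $u=Q_{c_0}$, the Jacobian of the two orthogonality conditions with respect to $(c,\rho)$ is diagonal, with entries $-\sigma$ and $\|Q_{c_0}'\|_{L^2}^2$. The implicit function theorem gives (4.8). The parameters are $C^1$ because $u\in C^1(\mathbb R;H^{-2})$ and the profiles are smooth. The equation for $\eta$ is
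$$\partial_t\eta=\partial_x\big(L_c\eta-\tfrac12\eta^2\big)+(\dot\rho-c)(Q_c'+\eta_x)-\dot c\,\Lambda_c.\tag{4.10}$$
Differentiating the orthogonality conditions gives
$$\dot c\,\big(\sigma_c-(\eta,\Lambda_c)\big)=\tfrac12(\eta^2,Q_c'),$$
$$(\dot\rho-c)\big(\|Q_c'\|_{L^2}^2-(\eta,Q_c'')\big)=(\eta,(Q_c')^2)-\tfrac12(\eta^2,Q_c'')-\dot c\,(\eta,\Lambda_c').$$
Since $Q_c$ and $\Lambda_c$ are bounded in $X$, (4.9) follows. ∎

The function $z(t,x)=\eta(t,x-\rho(t))$ solves (2.3) with
$$f=-\partial_x\big(Q_c(\cdot-\rho)z\big)+\big((\dot\rho-c)Q_c'-\dot c\,\Lambda_c\big)(\cdot-\rho).\tag{4.11}$$
We use Propositions 2.2 and 3.1 only after integration over a compact time interval. In that form they involve only $H^1$ quantities. They extend from smooth solutions to $H^1$ solutions by continuity of the flow and of the modulation parameters.

### 4.4. Proof of the nonlinear Liouville theorem

In this subsection $Q$, $L$ and $\Lambda$ without subscript refer to the speed $c_0$.

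**Step 1. A virial estimate that is uniform in $A$.** Fix $v\in(b^2/3,c_0)$. For small $\delta$ we have $\dot\rho\ge v$. Apply Proposition 2.2 with $y=\rho$ and $a=0$. By (4.11),
$$(\phi z,f)=\frac12\int(\psi_AQ_c-\varphi_AQ_c')\eta^2+(\dot\rho-c)(\varphi_AQ_c',\eta)-\dot c\,(\varphi_A\Lambda_c,\eta).$$
The inequality $|\theta|\le\frac\pi2|\sin\theta|$ for $|\theta|\le\frac\pi2$ gives $|\varphi_A|\le\frac\pi2|x|\sqrt{\psi_A}$. Together with (4.9) and the $x^{-2}$ decay of the profiles, it yields
$$|(\phi z,f)|\le C|\eta|_1|\eta|_A,$$
with $C$ independent of $A$.

Let $[t_1,t_2]$ be an interval of length at least $2$ on which (1.3) holds, and put
$$\mathcal B=\sup\big\{\|\eta(t)\|_{L^2}^2:\ t\in[t_1,t_1+1]\cup[t_2-1,t_2]\big\}.$$
Integrating (2.4), we obtain for all $A\ge A_0$
$$\int_{t_1}^{t_2}\|\eta\|_A^2\,dt\le C_1\int_{t_1}^{t_2}|\eta|_1^2\,dt+CA\,\mathcal B.\tag{4.12}$$
Neither $C_1$ nor the smallness required of $\delta$ depends on $A$.

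**Step 2. A linear estimate at each time frequency.** Choose real functions $\zeta_j\in C_c^\infty$, $j\ge1$, that are orthogonal to $Q'$ and dense, for the $H^3$ norm, among all such functions.

*Claim.* For every $\varepsilon>0$ and all sufficiently large integers $n$, we have
$$|f|_1^2\le\varepsilon\|f\|_n^2+n\Big(|(f,Q)|^2+|(f,Q')|^2+\sum_{j\le n}\big|i\lambda(f,\zeta_j)+(f,L\zeta_j')\big|^2\Big)\tag{4.13}$$
for all $\lambda\in\mathbb R$ and all complex $f\in H^1$.

Otherwise, along a sequence $n\to\infty$, there are $\lambda_n$ and $f_n$ such that $|f_n|_1=1$, $\|f_n\|_n^2\le1/\varepsilon$, and the expression in parentheses is at most $1/n$. A subsequence converges weakly in $H^1_{\rm loc}$ to some $f\in H^1(\mathbb R)$. Moreover
$$\int_{|x|>R}\langle x\rangle^{-2}|f_n|^2\le(R^{-2}+n^{-2})|f_n|_n^2 .$$
So $|f_n-f|_1\to0$ and $|f|_1=1$. The functions $Q$, $Q'$ and $L\zeta_j'$ are $O(x^{-2})$, so all the scalar products pass to the limit. In particular $f\perp Q,Q'$.

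If a subsequence of $|\lambda_n|$ tends to infinity, then $(f,\zeta_j)=0$ for all $j$. Thus $f\in\mathbb CQ'$, and $f=0$.

Otherwise we may assume $\lambda_n\to\lambda$, and then $(\partial_xL-i\lambda)f=\alpha Q'$ for some $\alpha\in\mathbb C$. If $\lambda\ne0$, (4.4) gives $f+\alpha Q'/(i\lambda)=0$, so $f=0$. If $\lambda=0$, then $f=-\alpha\Lambda$, and $f\perp Q$ together with $\sigma\ne0$ gives $f=0$.

Each case contradicts $|f|_1=1$. The claim is proved.

**Step 3. Closing the estimates.** Take $\varepsilon=1/(4C_1)$ and fix $n\ge A_0$ for which (4.13) holds. Because $(Q',\zeta_j)=0$, equations (4.8)–(4.10) give, for $j\le n$,
$$\Big|\frac d{dt}(\eta,\zeta_j)+(\eta,L\zeta_j')\Big|+|(\eta,Q)|+|(\eta,Q')|\le C_n\delta\,|\eta|_1 .$$
Let $\chi(t)$ be the piecewise linear function that vanishes outside $[t_1,t_2]$ and equals $1$ on $[t_1+1,t_2-1]$. Apply (4.13) to the time Fourier transform of $\chi\eta$ at frequency $\lambda$, and integrate in $\lambda$. Plancherel's theorem gives
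$$\int_{t_1}^{t_2}|\eta|_1^2\,dt\le\varepsilon\int_{t_1}^{t_2}\|\eta\|_n^2\,dt+C_n\delta^2\int_{t_1}^{t_2}|\eta|_1^2\,dt+C_n\mathcal B .$$
Insert (4.12) with $A=n$, and take $\delta_0$ so small that $C_n\delta_0^2\le1/4$. Both integrals on the right are absorbed. Using (4.12) once more,
$$\int_{t_1}^{t_2}\|\eta\|_1^2\,dt\le\int_{t_1}^{t_2}\|\eta\|_n^2\,dt\le C\mathcal B.\tag{4.14}$$
Since $\mathcal B\le C\delta^2$, this proves (1.4).

**Step 4. Rigidity.** By (4.10), $\eta$ is Lipschitz in time with values in $H^{-2}$. It is bounded in $H^1$, hence uniformly continuous in $L^2$. So (1.4) implies
$$|\eta(t)|_1\to0\quad\text{as }t\to+\infty.\tag{4.15}$$
If (1.3) holds on $\mathbb R$, the same is true as $t\to-\infty$. Under (1.5), the functions $\eta(t)$ are uniformly localized in $L^2$, so $\|\eta(t)\|_{L^2}\to0$ in both time directions. Letting $t_1\to-\infty$ and $t_2\to+\infty$ in (4.14) gives $\eta\equiv0$. By (4.9), $c$ is constant and $\dot\rho=c$. This completes the proof of Theorem 1.2. ∎

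## 5. Asymptotic stability

*Proof of Theorem 1.3 (i).* By (4.9) and (1.4), $\dot c\in L^1(0,\infty)$. So $c(t)$ has a limit $c_+$, and $|c_+-c_0|\le C\delta$. By (4.15), $\dot\rho(t)\to c_+$ and $\eta(t)\rightharpoonup0$ in $H^1$. Since $Q_{c(t)}\to Q_{c_+}$ in $H^1$, it remains to prove that $\|z(t)\|_{H^1(x>\beta t)}\to0$.

Fix $v\in(b^2/3,\beta)$, and take $\delta$ so small that $\|z\|_{L^\infty}\le\delta_*$ and $\|z\|_{H^1}\le1$. By (4.9), the forcing term (4.11) satisfies the assumptions of Proposition 3.1 with $\ell=\|\eta\|_1$. Given $t_1\ge0$, put
$$e(t_1)=\int_{t_1}^\infty\|\eta\|_1^2\,dt,\qquad y(t)=y_1+v(t-t_1).$$
Integrating (3.1), we obtain for $t\ge t_1$
$$I(t)\le I(t_1)+Ce(t_1),\qquad NI(t)+J(t)\le NI(t_1)+J(t_1)+Ce(t_1),$$
with constants independent of $y_1$. With $\psi=\phi_x$, we have
$$J=\frac12\int\phi z_x^2+\frac12\int\psi zz_x-\frac b2\int\phi zDz-\frac16\int\phi z^3 .$$
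By dominated convergence, $I(t_1)$ and $J(t_1)$ tend to zero as $y_1\to+\infty$. Since $\psi\le C\phi$, the same formula gives $\frac12\int\phi z_x^2\le J+C\sqrt I$.

For fixed $y_1$ and large $t$ we have $y(t)<\beta t$, so $\phi\ge\pi/2$ on $x>\beta t$. Letting first $t\to\infty$ and then $y_1\to\infty$, we find
$$\limsup_{t\to+\infty}\|z(t)\|_{H^1(x>\beta t)}^2\le C\big(e(t_1)+\sqrt{e(t_1)}\big).$$
By (1.4), the right side tends to zero as $t_1\to\infty$. ∎

*Proof of Theorem 1.3 (ii).* If $Q=Q_{c_0}$ minimizes $E$ at its mass, then $L\ge0$ on $Q^\perp$. We know from (4.4) that $\sigma\ne0$. The function $w=Q-\sigma^{-1}\|Q\|_{L^2}^2\Lambda$ is orthogonal to $Q$, and
$$0\le(Lw,w)=(LQ,Q)+\sigma^{-1}\|Q\|_{L^2}^4 .$$
Since $(LQ,Q)<0$, we conclude that $\sigma>0$.

We now use the classical criterion of [7, 12]. Suppose that $L$ has a single negative eigenvalue, which is simple, that its kernel is spanned by $Q'$, that the rest of its spectrum is positive and bounded away from zero, and that $\sigma>0$. Then for every $\delta>0$, (1.3) holds for all initial data close enough to $Q$ in $H^1$. The essential spectrum of $L$ is $[c_0-b^2/4,\infty)$, so the spectral hypotheses follow from Proposition 4.1. Part (i) then applies. ∎

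*Proof of Corollary 1.4.* The KdV profile $3s\operatorname{sech}^2(\sqrt s\,x/2)$ has mass $12s^{3/2}$. Its KdV energy is $-\frac35s$ times this mass, and the term in $\gamma$ only lowers the energy. Hence
$$\inf_{M=\mu}E\le-\frac35\Big(\frac\mu{12}\Big)^{2/3}\mu .$$
For $\mu\ge5b^3$ the right side is at most $-ab^2\mu$, where $a=\frac35(5/12)^{2/3}>\frac13$. This is below $-b^2\mu/4$, the infimum of the quadratic part of $E$, so minimizers exist by the usual concentration-compactness argument (see [4, 13]).

By Proposition 4.1, each minimizer is a translate of some $Q_c$. The identity
$$E(Q_c)+cM(Q_c)=\tfrac16(\omega(D)Q_c,Q_c)>0$$
gives $c>ab^2$. The set $\mathcal E\cap[a,\infty)$ is finite, so only finitely many masses $\mu$ can correspond to an exceptional speed. For all other masses, Theorem 1.3 (ii) applies. ∎

## 6. Appendix

### 6.1. Proof of the commutator estimate (2.1)

By scaling it suffices to take $A=1$. The convolution kernel $\mathcal K$ of $D$ is a homogeneous distribution of degree $-2$. It satisfies $x\mathcal K'=-2\mathcal K$ and $x^2\mathcal K=-1/\pi$. The distribution kernel of $[D\partial_x,\varphi_1]$ is therefore
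$$2\mathcal K(x-y)\,\frac{\varphi_1(x)-\varphi_1(y)}{x-y}.$$
Put $\theta=\arctan x-\arctan y\in(-\pi,\pi)$. Then
$$\sin\theta=\frac{x-y}{\langle x\rangle\langle y\rangle},\qquad\cos\theta=\frac{1+xy}{\langle x\rangle\langle y\rangle},\qquad\frac{\varphi_1(x)-\varphi_1(y)}{x-y}=\frac1{\langle x\rangle\langle y\rangle}\,\frac\theta{\sin\theta}.$$
The smooth function $\theta/\sin\theta-1$ vanishes to second order on the diagonal. So the identity in (2.1) holds with the integral kernel
$$T_1(x,y)=-\frac2{\pi(x-y)^2}\Big(\frac\theta{\sin\theta}-1\Big).$$

If $|\theta|\le\pi/2$, then $|\theta/\sin\theta-1|\le C\sin^2\theta$, and $|T_1|\le C\langle x\rangle^{-2}\langle y\rangle^{-2}$. This part is Hilbert–Schmidt.

If $|\theta|>\pi/2$, then $xy<-1$ and $|x-y|=|x|+|y|\ge2$. Hence
$$|T_1(x,y)|\le\frac{2\langle x\rangle\langle y\rangle}{|x-y|^3}\le\frac C{|x|+|y|},$$
and this part is bounded on $L^2$ by Hilbert's inequality. ∎

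### 6.2. Proof of the weighted estimate (2.2)

The norm dual to $|\cdot|_A$ is, up to a constant factor,
$$\big(\|\hat g\|_{L^2}^2+A^{-2}\|\partial_\xi\hat g\|_{L^2}^2\big)^{1/2}.$$
A Fourier multiplier with a bounded Lipschitz symbol is bounded for this norm, uniformly in $A\ge1$. By duality it is also bounded for $|\cdot|_A$. Applying the multiplier with symbol $|\xi|/(1+i\xi)$ to $f+f'$ gives (2.2). ∎
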